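\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Twisted Ruelle zeta functions determine\\ hyperbolic link complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Ruelle zeta functions of a cusped hyperbolic $3$-manifold, twisted by characters of its fundamental group. We prove that two such manifolds have the same twisted zeta functions if and only if they arise from a twisted form of Sunada's construction. In particular, they are commensurable. If one of them is a link complement, they are isometric. This answers a question of Cornelissen and Peyerimhoff for link complements. We also show that a hyperbolic knot is determined by the spectrum of a single twisted Laplacian, for all but finitely many twists.
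\end{abstract}

\section{Introduction}

We study the inverse problem for the twisted Ruelle zeta functions of hyperbolic $3$-manifolds of finite volume. Let $G$ be the full isometry group of $\HH^3$ and $G^+=\PSL_2(\C)$ its identity component. All manifolds in this paper are of the form $M=\Gamma\backslash\HH^3$, where $\Gamma\subset G^+$ is a torsion-free lattice. The loxodromic conjugacy classes $[\gamma]$ of $\Gamma$ correspond to the oriented closed geodesics of $M$. We write $l(\gamma)$ for the length of such a geodesic and $l_0(\gamma)$ for the length of the underlying prime geodesic.

Let $H$ be a finitely generated abelian group. A \emph{marking} of $M$ is a homomorphism $\varphi\colon\Gamma\to H$. We call it \emph{essential} if some parabolic element has an image of infinite order. If $M$ is not compact, the abelianization $\Gamma\to H_1(M;\Z)$ is essential. For the complement of an ordered, oriented link in $S^3$ with $r$ components, this is the map $\Gamma\to\Z^r$ that assigns to a loop its linking numbers with the components.

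For a unitary character $\chi$ of $H$ and $\re(s)>2$, the twisted Ruelle zeta function is
\begin{equation*}
R_M(s;\chi\circ\varphi):=\prod_{[\gamma]\ \mathrm{prime}}\big(1-\chi(\varphi(\gamma))e^{-sl(\gamma)}\big).
\end{equation*}
We also use the following set, which ignores multiplicities:
\begin{equation*}
S(M,\varphi):=\{(l(\gamma),\varphi(\gamma)):\gamma\in\Gamma\text{ loxodromic}\}\subset\R\times H .
\end{equation*}

The untwisted zeta function carries the same information as the length spectrum. By the examples of Vign\'eras (\cite{Vi}) and Sunada (\cite{Su}), it does not determine the manifold. Garoufalidis and Reid (\cite{GR}) found such examples with one cusp. Reid asked whether the length spectrum determines at least the commensurability class (see \cite[Question 1.1]{FM}). For arithmetic $3$-manifolds this was proved by Chinburg, Hamilton, Long and Reid (\cite{CHLR}), following \cite{Re92}. Futer and Millichap (\cite{FM}) constructed incommensurable knot complements whose length spectra agree up to an arbitrarily large length.

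A number field is not determined by its zeta function either, but it is determined by the family of its abelian $L$-series (\cite{CdS}). Cornelissen and Peyerimhoff (\cite{CP}) proved a geometric counterpart for two closed manifolds that are known to cover a common orbifold, under a homological hypothesis on a common cover. In \cite[Section 11.2]{CP} they ask the following. Suppose that there is an isomorphism between the first homology groups of two negatively curved manifolds, for instance hyperbolic ones, under which all zeta functions twisted by characters agree. Must the manifolds be isometric?

For cusped manifolds, the closest earlier result known to us is in the recent preprint \cite{QT}. There it is shown that the complex lengths, together with their first derivatives under deformation of the hyperbolic structure, determine the commensurability class of a cusped hyperbolic $3$-manifold, and that they determine a hyperbolic knot.

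In the present paper we use only the real lengths in the complete structure and the homology classes. We assume neither arithmeticity nor the existence of a common cover. To formulate the results, we need a version of Sunada's condition for marked manifolds $(M,\varphi)$ and $(M',\varphi')$. Let $\Gamma_0\subset G$ be a lattice containing $\Gamma$ and $\Gamma'$, and let $\varepsilon\colon\Gamma_0\to\{\pm1\}$ be a homomorphism that is trivial on both. For $\gamma\in\Gamma_0$ and $a\in H$ put
\begin{equation}\label{eq:m}
m(\gamma,a):=\#\{x\Gamma\in\Gamma_0/\Gamma:\ x^{-1}\gamma x\in\Gamma,\ \varphi(x^{-1}\gamma x)=\varepsilon(x)a\}.
\end{equation}
Define $m'(\gamma,a)$ in the same way from $(\Gamma',\varphi')$. We say that the two marked manifolds form a \emph{twisted Sunada pair} if, after conjugating $\Gamma'$ in $G$ and possibly replacing $\varphi'$ by $-\varphi'$, there exist $\Gamma_0$ and $\varepsilon$ with $m=m'$. Summing over $a$ shows that $\Gamma$ and $\Gamma'$ then have the same permutation character in $\Gamma_0$, which is Sunada's condition.

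\begin{theorem}\label{thm1}
Let $(M,\varphi)$ and $(M',\varphi')$ be marked by the same group $H$, and let $\varphi$ be essential. The following are equivalent.
\begin{enumerate}
\item[(a)] $R_M(s;\chi\circ\varphi)=R_{M'}(s;\chi\circ\varphi')$ for all unitary characters $\chi$ of $H$.
\item[(b)] $(M,\varphi)$ and $(M',\varphi')$ form a twisted Sunada pair.
\end{enumerate}
If $H=\Z^r$, it suffices to assume (a) for one character whose $r$ coordinates are algebraically independent over $\Q$. Moreover, the inclusion $S(M,\varphi)\subset S(M',\varphi')$ already implies that $M$ and $M'$ are commensurable.
\end{theorem}

Any two Sunada covers of a cusped manifold, marked by the homology of the base, satisfy (b). So (b) cannot be replaced by isometry for general markings. For link complements it can.

\begin{theorem}\label{thm2}
\begin{enumerate}
\item[(i)] Let $\Gamma$ be generated by parabolic elements, as it is for every hyperbolic link complement in $S^3$, and let $\varphi$ be the abelianization. If $(M',\varphi')$ satisfies (a), then $M'$ is isometric to $M$.
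\item[(ii)] Let $M$ and $M'$ be the complements of two hyperbolic links with $r$ components, marked by linking numbers. If $S(M,\varphi)=S(M',\varphi')$, then $M$ and $M'$ are isometric.
\end{enumerate}
\end{theorem}

By the theorem of Gordon and Luecke (\cite{GL}), the set of lengths and linking numbers of the closed geodesics therefore determines an unoriented hyperbolic knot up to mirror image.

For a link complement and $t\in (S^1)^r$, let $\Delta_t$ be the Laplacian on the flat line bundle with holonomy $t_j$ around the $j$-th component. Its spectrum is discrete if no $t_j$ equals $1$.

\begin{theorem}\label{thm3}
\begin{enumerate}
\item[(i)] Let $t_1,\dots,t_r\in S^1$ be algebraically independent over $\Q$. Two hyperbolic links with $r$ components whose operators $\Delta_t$ have the same spectrum have isometric complements.
\item[(ii)] For every hyperbolic knot $K$ there is a finite set $E_K\subset S^1$ of algebraic numbers with the following property. For $t\notin E_K$, every hyperbolic knot for which $\Delta_t$ has the same spectrum as for $K$ is equivalent to $K$ or to its mirror image.
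\end{enumerate}
\end{theorem}

\noindent\textbf{Remark:} Our proofs need a cusp, so the question of \cite{CP} is not decided here for closed manifolds. For a general cusped manifold marked by its full homology, Theorem \ref{thm1} describes all possible counterexamples, but we do not decide whether one exists. Nor do we answer Reid's question for the untwisted length spectrum.

\medskip
The proof rests on the fact that a closed geodesic that is nearly as short as possible in a large homology class must wind many times around one cusp. Elements of this kind come in families whose traces are affine functions of the winding. We match such families in $\Gamma$ and $\Gamma'$, and obtain finitely many isometries such that each element of $\Gamma$ is conjugated into $\Gamma'$ by one of them.

Section 2 fixes the notation. In Section 3 we express (a) as a counting identity and show that (b) implies (a). Section 4 describes the short geodesics in a large class, and Section 5 constructs the conjugating isometries. Theorem \ref{thm1} is proved in Section 6, and Theorems \ref{thm2} and \ref{thm3} in Section 7.

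\section{Preliminaries}

\subsection{Traces and lengths}

We represent elements of $G^+$ by matrices in $\SL_2(\C)$. A loxodromic element of length $l$ and rotation angle $\theta$ has trace $T=\pm2\cosh((l+i\theta)/2)$. Therefore
\begin{equation}\label{eq:trace}
|T|^2=2\cosh l+2\cos\theta,\qquad T^2+\overline T^2-4=4\cosh l\cos\theta .
\end{equation}
In particular, if $T$ and $T'$ are traces of elements of the same length, then
\begin{equation}\label{eq:four}
\big||T|^2-|T'|^2\big|\le4 .
\end{equation}
By a \emph{grid} we mean a set $\{w_0+j\omega_1+k\omega_2: j,k=0,\dots,6\}\subset\C$, where $\omega_1,\omega_2$ are linearly independent over $\R$.

\begin{lem}\label{lem:grid}
Let $\Theta\colon\C\to\C$ be a real affine map. Suppose that, for all $T$ in some grid, $T$ and $\Theta(T)$ are traces of loxodromic elements of the same length. Then $\Theta$ is one of the four maps $T\mapsto\pm T$, $T\mapsto\pm\overline T$.
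\end{lem}
\begin{proof}
By \eqref{eq:trace}, $2\cosh l$ is a root of $P_T(x):=x^2-|T|^2x+T^2+\overline T^2-4$. The resultant of $P_T$ and $P_{\Theta(T)}$ is a polynomial of degree at most $6$ in $T,\overline T$. It vanishes on a grid, hence identically.

The discriminant of $P_T$ is $(T^2-4)(\overline T^2-4)$, which is not a square in the rational function field $\C(T,\overline T)$. Thus $P_T$ is irreducible over this field, and so $P_T=P_{\Theta(T)}$. This means $|\Theta(T)|=|T|$ and $\re(\Theta(T)^2)=\re(T^2)$. Hence $\Theta(T)\in\{\pm T,\pm\overline T\}$ for every $T$. As $\Theta$ is affine, one of the four alternatives holds everywhere.
\end{proof}

We write $A\cdot N$ for the adjoint action of $A\in G$ on $\mathfrak{sl}_2(\C)$. It is complex linear for $A\in G^+$ and antilinear otherwise. A nilpotent element $N\ne0$ generates the group $\{1+wN:w\in\C\}$ of parabolic translations fixing one point $p\in\partial\HH^3$.

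Suppose that $g\in\SL_2(\C)$ does not fix $p$, and put $t=\tr g$ and $c=\tr(Ng)$. Then $c\neq0$. There is a unique element of $G^+$ that conjugates the pair $(N,g)$ to the form
\begin{equation}\label{eq:normal}
N=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
(1+wN)g=\begin{pmatrix}t+cw&-1/c\\c&0\end{pmatrix}\quad(w\in\C).
\end{equation}
Indeed, the first condition fixes the conjugation up to a translation of $\C$, and the second says that $g^{-1}(\infty)=0$. Complex conjugation replaces $(t,c)$ by $(\bar t,\bar c)$. This gives the next lemma.

\begin{lem}\label{lem:pairs}
Let $(N,g)$ and $(N',g')$ be two such pairs. If their invariants $(t,c)$ are equal, then exactly one orientation-preserving isometry carries the first pair to the second. If the invariants are complex conjugate, then exactly one orientation-reversing isometry does so.
\end{lem}

\subsection{Normalized cusps}

Let $(M,\varphi)$ and $(M',\varphi')$ be as in Theorem \ref{thm1}. We compose both markings with one homomorphism $H\to\Z$ and obtain
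\[
f\colon\Gamma\to\Z,\qquad f'\colon\Gamma'\to\Z .
\]
Since $\varphi$ is essential, we can arrange that $f$ is non-zero on some parabolic element.

We call a parabolic fixed point $p$ of $\Gamma$ \emph{active} if $f$ is non-zero on its stabilizer $\Gamma_p\cong\Z^2$. Every real linear form on $\C$ is the real part of a unique complex linear form. So for active $p$ there are a unique nilpotent $N_p$ and a lattice $\Lambda_p\subset\C$ such that
\begin{equation}\label{eq:Np}
\Gamma_p=\{1+wN_p:w\in\Lambda_p\},\qquad f(1+wN_p)=\re w .
\end{equation}
Put $\cN:=\{\pm N_p:p\text{ active}\}$. We define the active points of $\Gamma'$ and the set $\cN'$ in the same way, using $f'$.

To a nilpotent $N\neq0$ we attach the horosphere $\Sigma(N)$ on which the Killing field $N$ has length $1$. Since $\gamma\cdot N_p=N_{\gamma p}$, the horospheres $\Sigma(N)$ with $N\in\cN$ form finitely many $\Gamma$-orbits. They are centered at cusps, so they form a locally finite family. In particular, $\cN$ is discrete.

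\begin{lem}\label{lem:finite}
Let $p\ne q$ be active points of $\Gamma$. The set of $A\in G$ with $A\cdot N_p\in\cN'$ and $A\cdot N_q\in\cN'$ is a finite union of cosets $\Gamma'A$.
\end{lem}
\begin{proof}
The pair $(N',N'')=(A\cdot N_p,A\cdot N_q)$ satisfies $|\tr(N'N'')|=\sigma$, where $\sigma:=|\tr(N_pN_q)|>0$. Modulo $\Gamma'$ there are finitely many choices for $N'$. Take coordinates in which $N'$ is the matrix in \eqref{eq:normal}. Then $\Sigma(N'')$ is a Euclidean sphere of diameter $1/\sigma$. By local finiteness, there are finitely many choices for $N''$ modulo the translations in $\Gamma'_\infty$.

An element of $G^+$ that fixes $N_p$ and $N_q$ is unipotent and has two fixed points, so it is trivial. Hence each pair $(N',N'')$ comes from at most two isometries $A$.
\end{proof}

\subsection{Two combinatorial results}

We use the following classical statements.

\medskip
\noindent\textbf{Gallai's theorem} (\cite[Section 2.3]{GRS}). For every number of colors there is an integer $K$ such that every coloring of $\{0,\dots,K\}^2$ has a monochromatic subset $v+d\,\{0,\dots,6\}^2$ with $d\ge1$.

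\medskip
\noindent\textbf{Neumann's lemma} (\cite{Ne}). A group is not the union of finitely many cosets of subgroups of infinite index.

\medskip
By translation, finitely many subgroups of infinite index cannot cover a coset of a subgroup of finite index either.

\section{The twisted Ruelle zeta function}

For $l>0$ and $a\in H$ we set
\[
W(l,a):=\sum_{[\gamma]:\ l(\gamma)=l,\ \varphi(\gamma)=a}l_0(\gamma),
\]
and we define $W'$ for $(M',\varphi')$ in the same way. There are only finitely many closed geodesics of bounded length. Inversion shows that $W(l,a)=W(l,-a)$.

\begin{lem}\label{lem:W}
Condition (a) of Theorem \ref{thm1} is equivalent to $W=W'$. If $H=\Z^r$, equality of the zeta functions for one character with algebraically independent coordinates implies $W=W'$.
\end{lem}
\begin{proof}
For $\re(s)>2$,
\[
\log R_M(s;\chi\circ\varphi)=-\sum_l e^{-sl}\sum_{a\in H}\frac{W(l,a)}{l}\,\chi(a).
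\]
The coefficients of a Dirichlet series are unique, so the first claim follows from Fourier inversion on $H$. For $H=\Z^r$, the inner sum is a Laurent polynomial with rational coefficients in the coordinates of $\chi$. This gives the second claim.
\end{proof}

Let $\Gamma_0$ and $\varepsilon$ be as in \eqref{eq:m}. The group $\Gamma_0$ acts on $\Gamma_0\times H$ by
\begin{equation}\label{eq:action}
x\cdot(\gamma,b)=(x\gamma x^{-1},\varepsilon(x)b).
\end{equation}
The number $m(\gamma,b)$ counts the cosets $x\Gamma$ for which $x^{-1}\cdot(\gamma,b)$ lies in the graph of $\varphi$. So it depends only on the orbit $O$ of $(\gamma,b)$, and we denote it by $m(O)$.

If $\gamma\in G^+$ is loxodromic, the stabilizer $Z$ of $(\gamma,b)$ acts properly on the axis of $\gamma$. Hence it contains $\langle\gamma\rangle$ with finite index. We put $v(O):=l(\gamma)/[Z:\langle\gamma\rangle]$. The next lemma is Sunada's counting argument (\cite{Su}), with the marking included.

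\begin{lem}\label{lem:count}
We have
\begin{equation}\label{eq:count}
\sum_{b\in\{a,-a\}}W(l,b)=\sum_O v(O)\,m(O),
\end{equation}
where $O$ runs over the orbits of pairs $(\gamma,\pm a)$ with $\gamma\in\Gamma_0\cap G^+$ loxodromic of length $l$. The same holds for $W'$ and $m'$. Consequently, (b) implies (a) in Theorem \ref{thm1}.
\end{lem}
\begin{proof}
Fix $(\gamma,b)\in O$ with stabilizer $Z$. The classes $[\gamma_1]$ of $\Gamma$ with $(\gamma_1,\varphi(\gamma_1))\in O$ correspond, through $\gamma_1=x^{-1}\gamma x$, to the $Z$-orbits on the $m(O)$ cosets $x\Gamma$ counted in \eqref{eq:m}.

The stabilizer of $x\Gamma$ in $Z$ is the centralizer of $\gamma$ in $x\Gamma x^{-1}$. It contains $\langle\gamma\rangle$ with index $l/l_0(\gamma_1)$. So the $Z$-orbit of $x\Gamma$ has $l_0(\gamma_1)/v(O)$ elements. Summation gives \eqref{eq:count}. If $m=m'$, then $W=W'$, and Lemma \ref{lem:W} applies.
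\end{proof}

\section{Short geodesics in a large homology class}

\begin{lem}\label{lem:exc}
For every $C>0$ there are $k_0$ and a finite set $F$ of pairs $(p',g')$, with $p'$ an active point of $\Gamma'$ and $g'\in\Gamma'\setminus\Gamma'_{p'}$, with the following property. Every loxodromic $\gamma'\in\Gamma'$ with
\[
k:=f'(\gamma')\ge k_0\qquad\text{and}\qquad e^{l(\gamma')/2}\le Ck
\]
is conjugate in $\Gamma'$ to $(1+w'N_{p'})g'$ for some $(p',g')\in F$ and $w'\in\Lambda_{p'}$.
\end{lem}
\begin{proof}
Choose disjoint embedded horoball neighborhoods of the cusps of $M'$. The \emph{depth} $\delta$ of a point is its distance from their complement. We represent $f'$ by a closed $1$-form $\omega$ that vanishes in the inactive cusps and equals $d(\re z)$ in the active ones, where $z$ is a suitable horospherical coordinate. Then $|\omega|\le C_1e^{\delta}$.

Let $l=l(\gamma')$ and consider the closed geodesic of $\gamma'$. It is not contained in a cusp. If it does not enter an active cusp, then $k\le C_1l\le2C_1\log(Ck)$, which is false for large $k$.

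Among its excursions into active cusps, choose one of maximal depth $D$. This excursion has length at least $2D$. Along it $e^\delta=e^D/\cosh u$, where $u$ is arc length measured from the deepest point. So it contributes at most $\pi C_1e^D$ to $\int|\omega|$. Any other excursion into an active cusp has a depth $D_1\le D$ with $2D+2D_1\le l$, and hence $D_1\le l/4$. It follows that
\[
k\le \pi C_1e^D+C_1le^{l/4}=\pi C_1e^D+O(\sqrt k\log k).
\]
For large $k$ this gives $e^D\ge k/(2\pi C_1)$. The rest of the geodesic thus has length at most $l-2D\le C_2$, with $C_2$ independent of $\gamma'$.

We lift the excursion to one of finitely many fixed horoballs, with center $p'$, and fix a point $o$ on the boundary of this horoball. Let the axis of $\gamma'$ enter at $x_1$ and leave at $x_2$. Then $d(x_2,\gamma'x_1)\le C_2$. The group $\Gamma'_{p'}$ acts cocompactly on the horosphere. So after a conjugation $d(x_1,o)$ is bounded, and $d(x_2,\eta o)$ is bounded for some $\eta\in\Gamma'_{p'}$. Then $g':=\eta^{-1}\gamma'$ moves $o$ by a bounded distance and lies in a finite set. It does not fix $p'$, because $\gamma'$ is loxodromic.
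\end{proof}

\section{Construction of conjugating isometries}

We call $\gamma'\in\Gamma'$ a \emph{partner} of a loxodromic element $\gamma\in\Gamma$ if $l(\gamma')=l(\gamma)$ and $\varphi'(\gamma')=\varphi(\gamma)$.

Throughout this section, $Q\subset\Gamma$ and $Q'\subset\Gamma'$ are normal subgroups of finite index. The sets $X\subset\Gamma$ and $X'\subset\Gamma'$ are unions of cosets of $Q$ and $Q'$, respectively, and $X'$ is invariant under inversion and under conjugation by $\Gamma'$. We assume:
\begin{equation}\label{eq:P}
\text{every loxodromic $\gamma\in X$ with $f(\gamma)\ne0$ has a partner in $X'$.}
\end{equation}
The main case is $X=\Gamma$, $X'=\Gamma'$. For $A\in G$ and $e\in\{\pm1\}$ we define the subgroup
\[
\Gamma_{A,e}:=\{\gamma\in\Gamma:\ A\gamma A^{-1}\in\Gamma',\ \varphi'(A\gamma A^{-1})=e\,\varphi(\gamma)\}.
\]
It depends only on $e$ and on the coset $\Gamma'A$.

\begin{lem}\label{lem:one}
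Let $p$ be active and $g\in X\setminus\Gamma_p$. Let $\Lambda:=\{w:1+wN_p\in Q\}$ and $\gamma_w:=(1+wN_p)g$. For all but finitely many $w\in\Lambda$ with $|\arg w|<\pi/4$, choose any partner $\gamma_w'\in X'$ of $\gamma_w$; this is possible by \eqref{eq:P}. Then there is an $A\in G$ such that
\begin{enumerate}
\item[(i)] $A\cdot N_p\in\cN'$;
\item[(ii)] $g\in\Gamma_{A,1}$ and $AgA^{-1}\in X'$;
\item[(iii)] for infinitely many of these $w$, the element $A\gamma_wA^{-1}$ is conjugate in $\Gamma'$ to $\gamma'_w$, and $(\tr\gamma_w)^2\notin\R$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Step 1: the form of the partners.} We have $\tr\gamma_w=cw+t$ with $c\ne0$, and $f(\gamma_w)=\re w+f(g)$. Thus $e^{l(\gamma_w)/2}\le Cf(\gamma_w)$ for large $w$ in the sector. By Lemma \ref{lem:exc}, after conjugating in $\Gamma'$ we may write
\[
\gamma_w'=(1+w'N_{p'})g',\qquad (p',g')\in F,\quad w'\in\Lambda_{p'} .
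\]
Its trace is $c'w'+t'$, where $c'\ne0$ and $t'$ depend only on $(p',g')$. From \eqref{eq:Np} and \eqref{eq:four} we get
\begin{equation}\label{eq:two}
\re w'+f'(g')=\re w+f(g),\qquad |c'w'+t'|^2=|cw+t|^2+O(1).
\end{equation}

Fix $\beta\in(0,1)$ such that $c^2(1+i\beta)^2\notin\R$ and $|c|^2(1+\beta^2)\ne|c'|^2$ for all pairs in $F$. Let $w=\rho(1+i\beta)+O(1)$ with $\rho\to\infty$. Then \eqref{eq:two} gives
\[
w'=\rho(1+i\beta')+o(\rho),\qquad |c'|^2(1+\beta'^2)=|c|^2(1+\beta^2),
\]
for a real number $\beta'\ne0$. We call $(p',g',\beta')$ the \emph{color} of $w$. There are at most $2|F|$ colors.

\emph{Step 2: the map $w\mapsto w'$ is locally affine on each color.} Let $w_1$ and $w_2$ be points of the form $\rho(1+i\beta)+O(1)$ with the same color. Put $v=w_1-w_2$ and $v'=w_1'-w_2'$. We subtract the equations \eqref{eq:two} for the two points, use $|x|^2-|y|^2=\re((x-y)\overline{(x+y)})$, and divide the second equation by $2\rho$. The result is
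\[
\re v'=\re v,\qquad |c'|^2\re\big(v'(1-i\beta'+o(1))\big)=|c|^2\re\big(v(1-i\beta)\big)+o(1).
\]
Since $v$ is bounded and $\beta'\neq0$, also $\im v'$ is bounded. Hence $v'=Lv+o(1)$, where the real linear map $L$ is defined by
\[
\re Lv=\re v,\qquad |c'|^2\re\big((Lv)(1-i\beta')\big)=|c|^2\re\big(v(1-i\beta)\big).
\]
This map depends only on the color. Both $v$ and $v'$ range over finite sets, so $v'=Lv$ exactly once $\rho$ is large.

\emph{Step 3: the isometry.} Let $n\ge1$. We apply Gallai's theorem to a square of points of the lattice $n!\Lambda$ at bounded distance from $\rho(1+i\beta)$, where $\rho\geq n$ is sufficiently large. This yields a monochromatic grid $\Omega_n\subset n!\Lambda$. By Step 2, the map $w\mapsto w'$ agrees on $\Omega_n$ with an affine map whose linear part is $L$.

Lemma \ref{lem:grid} now applies to $cw+t\mapsto c'w'+t'$. It gives
\[
c'w'+t'=\pm(cw+t)^*\qquad(w\in\Omega_n),
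\]
where the sign is fixed and $*$ denotes either the identity or complex conjugation. So $Lv$ is a constant multiple of $v^*$, and $\re Lv=\re v$ forces $Lv=v^*$. Therefore
\[
w'=w^*+\zeta,\qquad c'=\pm c^*,\qquad c'\zeta+t'=\pm t^*
\]
for some $\zeta\in\C$. By Lemma \ref{lem:pairs}, an isometry $A_n$ carries $(N_p,g)$ to the pair $(N_{p'},\pm(1+\zeta N_{p'})g')$, and it reverses orientation exactly when $*$ is conjugation. Hence
\begin{equation}\label{eq:An}
A_n\gamma_wA_n^{-1}=\gamma_w'\qquad(w\in\Omega_n).
\end{equation}
The isometry $A_n$ is determined by the color, the sign and $*$. So one isometry $A$ equals $A_n$ for infinitely many $n$. It satisfies (i). It also satisfies (iii), by \eqref{eq:An} and the choice of $\beta$.

\emph{Step 4: passage to $w=0$.} Take one $n$ with $A_n=A$. By \eqref{eq:An}, the group $\Gamma_{A,1}$ contains $\gamma_{w_1}\gamma_{w_2}^{-1}=1+(w_1-w_2)N_p$ for all $w_1,w_2\in\Omega_n$. So
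\[
U:=\Gamma_p\cap\Gamma_{A,1}\cap A^{-1}Q'A
\]
has finite index in $\Gamma_p$. Now take $n\geq[\Gamma_p:U]$ with $A_n=A$, and let $w\in\Omega_n$. Then $1+wN_p\in U$, because $w\in n!\Lambda$. Hence $g=(1-wN_p)\gamma_w$ lies in $\Gamma_{A,1}$, and $AgA^{-1}\in Q'\gamma_w'\subset X'$. This proves (ii).
\end{proof}

The isometry in Lemma \ref{lem:one} depends on $g$, and condition (i) still leaves a continuous family of possibilities. We remove this freedom by applying the lemma twice.

\begin{lem}\label{lem:two}
Let $p\ne q$ be active and $h\in X\setminus\Gamma_q$. There are $A\in G$ and $e\in\{\pm1\}$ such that
\[
A\cdot N_p\in\cN',\qquad A\cdot N_q\in\cN',\qquad h\in\Gamma_{A,e},\qquad AhA^{-1}\in X'.
\]
\end{lem}
\begin{proof}
For $1+wN_q\in Q$ put $\gamma_w:=(1+wN_q)h\in X$. At most one of these elements fixes $p$. For each of the others, Lemma \ref{lem:one} applied to $(p,\gamma_w)$ gives an isometry $B_w$ with
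\[
B_w\cdot N_p\in\cN',\qquad \gamma_w\in\Gamma_{B_w,1},\qquad \gamma_w':=B_w\gamma_wB_w^{-1}\in X'.
\]
For large $w$, the element $\gamma_w'$ is a partner of $\gamma_w$. We apply Lemma \ref{lem:one} to $(q,h)$ with this choice of partners and obtain an isometry $A$. With $e=1$, it has all the required properties except possibly $A\cdot N_p\in\cN'$.

From now on $w$ runs through the infinite set in (iii). After multiplying $B_w$ on the left by an element of $\Gamma'$, the isometry $C_w:=A^{-1}B_w$ commutes with $\gamma_w$. Since $(\tr\gamma_w)^2\notin\R$, it preserves orientation and commutes with $\gamma_w$ in $\SL_2(\C)$. Thus $\widetilde N_w:=C_w\cdot N_p$ satisfies
\begin{equation}\label{eq:Nw}
\widetilde N_w\in A^{-1}\cdot\cN',\qquad \tr(\widetilde N_w\gamma_w)=\tr(N_p\gamma_w).
\end{equation}
The element $\gamma_w$ belongs to $\Gamma'':=A^{-1}\Gamma'A$. So \eqref{eq:Nw} persists when $C_w$ is multiplied by a power of $\gamma_w$.

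We claim that these powers can be chosen so that $\widetilde N_w$ takes finitely many values. Use the coordinates \eqref{eq:normal} for $(N_q,h)$, and fix $x\in\Sigma(N_p)$. The axis of $\gamma_w$ converges to the geodesic from $0$ to $\infty$. Hence the projection $x_w$ of $x$ to this axis stays bounded. Choose the power so that $C_wx_w$ lies on the segment from $x_w$ to $\gamma_wx_w=(1+wN_q)hx_w$. The Euclidean heights of the two endpoints are bounded above and away from zero.

The point $C_wx$ lies on $\Sigma(\widetilde N_w)$, so it projects into a fixed compact subset of $\Gamma''\backslash\HH^3$. Since $q=\infty$ is a cusp of $\Gamma''$, the height of $C_wx$ is bounded above, and so is that of $C_wx_w$. Along a non-vertical geodesic the height has the form $Y/\cosh u$, where $u$ is arc length. Hence $C_wx_w$ is at bounded distance from one of the two endpoints. If this is the second endpoint, we replace $C_w$ by $\gamma_w^{-1}C_w$. Then $C_wx$ is bounded, and the claim follows from the local finiteness of the horospheres.

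So $\widetilde N_w$ takes the same value $\widetilde N$ for two different $w$. Put $J:=\widetilde N-N_p$. The function $\tr(J\gamma_w)$ is complex affine in $w$, so by \eqref{eq:Nw} it vanishes for all $w\in\C$. We distinguish two cases.

\textbf{Case (a):} $J=0$. Then $A\cdot N_p=A\cdot\widetilde N\in\cN'$, as required.

\textbf{Case (b):} $J\neq0$. By \eqref{eq:normal}, the traceless matrix $J$ is a multiple of $\left(\begin{smallmatrix}0&1\\c^2&0\end{smallmatrix}\right)$, where $c=\tr(N_qh)$. So it defines an element of $G^+$, and a direct computation gives $J\gamma_wJ^{-1}=\gamma_w^{-1}$ for all $w\in\C$. Consequently,
\[
JhJ^{-1}=h^{-1},\qquad JN_qJ^{-1}=-h^{-1}N_qh .
\]
From $N_p^2=0$ and $(N_p+J)^2=0$ we get $JN_p=-(N_p+J)J$, that is, $JN_pJ^{-1}=-\widetilde N$. The set $\cN'$ is invariant under $\pm1$ and under $AhA^{-1}\in\Gamma'$, and $X'$ is invariant under inversion. So $AJ$ has all the required properties, with $e=-1$.
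\end{proof}

\begin{prop}\label{prop:main}
For every $h\in X$ there are $A\in G$ and $e\in\{\pm1\}$ such that $\Gamma_{A,e}$ has finite index in $\Gamma$, $h\in\Gamma_{A,e}$, and $AhA^{-1}\in X'$.
\end{prop}
\begin{proof}
Fix active points $p\ne q$. By Lemma \ref{lem:finite}, only finitely many pairs $(\Gamma'A,e)$ can occur in Lemma \ref{lem:two}. Call such a pair \emph{large} if $\Gamma_{A,e}$ has finite index in $\Gamma$. Let $Q_1$ be the intersection of $Q$ with the groups $\Gamma_{A,e}\cap A^{-1}Q'A$ for all large pairs. It has finite index in $\Gamma$.

By Neumann's lemma, there is an $\eta\in Q_1$ such that $h\eta$ lies neither in $\Gamma_q$ nor in the group $\Gamma_{A,e}$ of any pair that is not large. Lemma \ref{lem:two}, applied to $h\eta\in X$, therefore gives a large pair with $h\eta\in\Gamma_{A,e}$ and $Ah\eta A^{-1}\in X'$. Since $\eta\in Q_1$, the same two statements hold for $h$.
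\end{proof}

\section{The converse to Sunada's construction}

Let $\Gamma_0$ be the set of all $A\in G$ for which there is a sign $\varepsilon(A)$ such that
\[
\{\gamma\in\Gamma:\ A\gamma A^{-1}\in\Gamma,\ \varphi(A\gamma A^{-1})=\varepsilon(A)\varphi(\gamma)\}
\]
has finite index in $\Gamma$. The sign is unique, because $f\neq0$. The set $\Gamma_0$ is a group containing $\Gamma$, and $\varepsilon$ is a homomorphism that is trivial on $\Gamma$. Both are unchanged if $\varphi$ is restricted to a subgroup of finite index.

The next lemma is a form of the fact that the symmetry group of a horoball packing is discrete (compare \cite{GHH}).

\begin{lem}\label{lem:lattice}
The group $\Gamma_0$ is a lattice.
\end{lem}
\begin{proof}
By \eqref{eq:Np}, every $A\in\Gamma_0$ maps active points to active points and satisfies $A\cdot N_p=\varepsilon(A)N_{Ap}$. So it preserves the discrete set $\cN$. Fix active points $p\ne q$. If $A\in\Gamma_0$ is close to the identity, it fixes $N_p$ and $N_q$ and is therefore trivial. Hence $\Gamma_0$ is discrete, and it contains the lattice $\Gamma$.
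\end{proof}

\begin{coro}\label{cor:comm}
Suppose that $S(M,\varphi)\subset S(M',\varphi')$. After conjugating $\Gamma'$ and possibly changing the sign of $\varphi'$, the following hold.
\begin{enumerate}
\item[(i)] The markings $\varphi$ and $\varphi'$ agree on a subgroup of finite index in both $\Gamma$ and $\Gamma'$. In particular, they define the same $\Gamma_0$ and $\varepsilon$.
\item[(ii)] If $\Gamma_{A,e}$ has finite index in $\Gamma$, then $A\in\Gamma_0$ and $e=\varepsilon(A)$.
\item[(iii)] Every element of $\Gamma$ is conjugate in $\Gamma_0$ to an element of $\Gamma'$.
\end{enumerate}
\end{coro}
\begin{proof}
Proposition \ref{prop:main} with $X=\Gamma$ and $X'=\Gamma'$ gives a subgroup $\Gamma_{A,e}$ of finite index in $\Gamma$. It is a lattice, so it also has finite index in $A^{-1}\Gamma'A$. Replacing $\Gamma'$ by $A^{-1}\Gamma'A$ and $\varphi'$ by $e\varphi'$ gives (i). Statement (ii) follows from (i). Statement (iii) follows from (ii) and Proposition \ref{prop:main}.
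\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
In view of Lemmas \ref{lem:W} and \ref{lem:count} and Corollary \ref{cor:comm}, it remains to show that $W=W'$ implies (b). In this case $S(M,\varphi)=S(M',\varphi')$, so we can normalize $(\Gamma',\varphi')$ as in Corollary \ref{cor:comm}.

Since $[\Gamma_0:\Gamma]<\infty$, there is a normal subgroup $Q$ of finite index in $\Gamma_0$, contained in $\Gamma\cap\Gamma'$, such that
\[
\varphi'(\eta)=\varphi(\eta),\qquad \varphi(x\eta x^{-1})=\varepsilon(x)\varphi(\eta)\qquad(\eta\in Q,\ x\in\Gamma_0).
\]
Then $m$ and $m'$ are invariant under the action \eqref{eq:action}, under $(\gamma,a)\mapsto(\gamma^{-1},-a)$, and under $(\gamma,a)\mapsto(\gamma\eta,a+\varphi(\eta))$ for $\eta\in Q$. Define
\begin{align*}
X&:=\{\gamma\in\Gamma:\ m(\gamma,\varphi(\gamma))>m'(\gamma,\varphi(\gamma))\},\\
X'&:=\{\gamma'\in\Gamma':\ m(\gamma',\varphi'(\gamma'))<m'(\gamma',\varphi'(\gamma'))\}.
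\end{align*}
These sets are unions of cosets of $Q$, and $X'$ is invariant under inversion and under conjugation by $\Gamma'$.

We verify \eqref{eq:P}. Let $\gamma\in X$ be loxodromic, $l=l(\gamma)$ and $a=\varphi(\gamma)$. By \eqref{eq:count} and $W=W'$,
\[
\sum_Ov(O)\big(m(O)-m'(O)\big)=0 .
\]
The orbit of $(\gamma,a)$ contributes a positive term. So another orbit in the sum has $m'(O)>m(O)$. As $m'(O)>0$, this orbit contains a pair $(\gamma',\varphi'(\gamma'))$ with $\gamma'\in\Gamma'$. Then $\gamma'\in X'$, $l(\gamma')=l$ and $\varphi'(\gamma')=\pm a$. Thus $\gamma'$ or its inverse is a partner of $\gamma$ in $X'$.

Suppose that $X$ contains an element $h$. Proposition \ref{prop:main} and Corollary \ref{cor:comm}(ii) give an $A\in\Gamma_0$ such that $h':=AhA^{-1}$ lies in $X'$ and $\varphi'(h')=\varepsilon(A)\varphi(h)$. So $(h,\varphi(h))$ and $(h',\varphi'(h'))$ lie in one orbit. On this orbit we would have both $m>m'$ and $m<m'$. Hence $X$ is empty.

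Every orbit with $m>0$ meets the graph of $\varphi$, so $m\le m'$ everywhere. By Corollary \ref{cor:comm}(i), the marking $\varphi'$ is essential as well. Exchanging the two manifolds gives $m=m'$.
\end{proof}

\section{Link complements and the twisted Laplacian}

Let $\Gamma_0^+:=\Gamma_0\cap G^+$. The last step in the next proof is modeled on an argument of Reid for coverings by knot complements (\cite{Re91}).

\begin{lem}\label{lem:normal}
Let $\Gamma$ be generated by parabolic elements and let $\varphi$ be the abelianization. Then $\Gamma$ is normal in $\Gamma_0^+$.
\end{lem}
\begin{proof}
We regard $M$ as the interior of a compact manifold with toral boundary. For a parabolic point $p$, let $T_p$ be the corresponding boundary torus. By Poincar\'e--Lefschetz duality, the intersection form $\langle\cdot,\cdot\rangle$ vanishes on the kernel of
\[
\iota\colon H_1(\partial M;\R)\to H_1(M;\R).
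\]
In particular, $\iota$ is non-zero on each $H_1(T_p;\R)$.

Let $A\in\Gamma_0^+$ and $\varepsilon=\varepsilon(A)$. Conjugation by $A$ induces an orientation-preserving isomorphism $A_*\colon H_1(T_p;\R)\to H_1(T_{Ap};\R)$ with $\iota A_*=\varepsilon\iota$. So $x-\varepsilon A_*x\in\ker\iota$ for all $x\in H_1(T_p;\R)$. If $T_{Ap}\ne T_p$, then a positively oriented basis $x,y$ gives
\[
0=\langle x-\varepsilon A_*x,\,y-\varepsilon A_*y\rangle=\langle x,y\rangle+\langle A_*x,A_*y\rangle>0,
\]
a contradiction. Hence $A=\gamma A_1$ with $\gamma\in\Gamma$ and $A_1p=p$.

The isometry $A_1$ acts on $H_1(T_p;\R)\cong\C$ as multiplication by a complex number $\alpha$, and $\iota((\alpha-\varepsilon)x)=0$ for all $x$. Since $\iota$ is non-zero on this space, $\alpha=\varepsilon=\pm1$. So $A_1$ normalizes $\Gamma_p$, and $A\Gamma_pA^{-1}\subset\Gamma$. The groups $\Gamma_p$ generate $\Gamma$, and therefore $A\Gamma A^{-1}\subset\Gamma$.
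\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem:normal}, the group $\Gamma$ has at most two conjugates in $\Gamma_0$. No group is the union of two proper subgroups. So if every element of $\Gamma'$ is conjugate in $\Gamma_0$ to an element of $\Gamma$, then $\Gamma'$ is contained in a single conjugate of $\Gamma$.

In (i), Theorem \ref{thm1} shows that $\Gamma$ and $\Gamma'$ have the same permutation character in the lattice $\Gamma_0$ of Section 6. So the preceding remark applies, and the two subgroups have the same index. Hence they are conjugate.

In (ii), the remark applies by Corollary \ref{cor:comm}, with the roles of $M$ and $M'$ exchanged. Thus $M'$ covers $M$. By symmetry $M$ covers $M'$. The volumes are then equal, and the coverings are isometries.
\end{proof}

We turn to the Laplacian. Let $\chi$ be a unitary character of $\Gamma$ that is non-trivial on every cusp group. The twisted Laplacian then has discrete spectrum $\{1+r_j^2\}$. For an even function $g\in C_c^\infty(\R)$ put $\widehat g(r)=\int g(u)e^{iru}du$. The Selberg trace formula (\cite{Fr}) takes the form
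\begin{equation}\label{eq:selberg}
\sum_j\widehat g(r_j)=-\frac{\Vol(M)}{2\pi}g''(0)+c_\chi\,g(0)
+\sum_{[\gamma]}\frac{\chi(\gamma)\,l_0(\gamma)\,g(l(\gamma))}{2\cosh l(\gamma)-2\cos\theta(\gamma)} .
\end{equation}
Here the sum on the right runs over the loxodromic classes, $\theta(\gamma)$ is the rotation angle, and the constant $c_\chi$ comes from the parabolic classes.

\begin{proof}[Proof of Theorem \ref{thm3}]
Put
\[
V(l,a):=\sum_{[\gamma]:\ l(\gamma)=l,\ \varphi(\gamma)=a}\frac{l_0(\gamma)/l}{2\cosh l-2\cos\theta(\gamma)},
\]
and define $V'$ for the second link in the same way. Then $V(l,a)>0$ exactly when $(l,a)\in S(M,\varphi)$. The traces of $\Gamma$ are algebraic numbers (\cite[Theorem 3.1.2]{MR}). By \eqref{eq:trace}, so are the numbers $V(l,a)$.

Suppose that no $t_j$ equals $1$ and that the two operators $\Delta_t$ have the same spectrum. By \eqref{eq:selberg}, $\Vol(M)=\Vol(M')$ and
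\begin{equation}\label{eq:laurent}
\sum_{a\in\Z^r}\big(V(l,a)-V'(l,a)\big)t^a=0\qquad\text{for all }l>0 .
\end{equation}
If $t_1,\dots,t_r$ are algebraically independent, this forces $V=V'$. So $S(M,\varphi)=S(M',\varphi')$, and (i) follows from Theorem \ref{thm2}(ii).

For (ii), let $M$ be the complement of $K$. By the theorem of J{\o}rgensen and Thurston, only finitely many hyperbolic $3$-manifolds have volume $\Vol(M)$ (\cite[Chapter E]{BP}). Let $M'$ be a knot complement among them that is not isometric to $M$. Its marking is unique up to sign, and $V'$ does not depend on the sign. By Theorem \ref{thm2}(ii), there is an $l$ for which the Laurent polynomial in \eqref{eq:laurent} is non-zero.

Choose one such polynomial for each $M'$. Let $E_K$ consist of $1$ and of the roots in $S^1$ of these finitely many polynomials. For $t\notin E_K$, every knot complement with the same spectrum of $\Delta_t$ is isometric to $M$. By \cite{GL}, knots with homeomorphic complements are equivalent up to mirror image.
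\end{proof}

\end{document}
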